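\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsef}{\varepsilon^{\mathrm{eff}}}
\newcommand{\muef}{\mu^{\mathrm{eff}}}
\newcommand{\spec}{\boldsymbol{\sigma}_0}
\newcommand{\uinc}{u^{\mathrm{inc}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
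\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[Homogenization of resonant random rods]{A short proof of homogenization
for resonant random dielectric rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BBM}, Bouchitt\'e, Bourel and Manca proved that a random array of thin rods
of high permittivity diffracts like a homogeneous body with a deterministic, frequency
dependent permeability. We give a short proof of their theorem without two-scale
convergence. The field is recovered exactly from its harmonic extension across the rods
by an explicit operator, which is asymptotic to a multiplication. Strong convergence is
thus obtained first, and the limit equation and the a priori bound follow from it.
No absorption hypothesis is needed. We also weaken a restriction on small
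permittivities that is implicit in \cite{BBM}, and show that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\para{Physical background}
A thin rod of large permittivity resonates at wavelengths much longer than its
diameter. O'Brien and Pendry \cite{OP} observed that an array of such rods can behave
as a magnetic material. The corresponding homogenization theorem is due to Bouchitt\'e
and Felbacq \cite{BF} for periodic arrays, and to Bouchitt\'e, Bourel and Manca
\cite{BBM} for random ones. The random case has a difficulty of its own: some rods may
be arbitrarily close to resonance, so that no estimate holds uniformly over the rods.

\para{The random obstacle and its scaling}
Let $\B\subset\R^2$ be a bounded domain and $Y=(0,1)^2$. To each $j\in\Z^2$ are
attached a disk $B(\theta_j,\rho_j)\subset Y$ and a complex number $\eps_j\neq0$. The
triples $(\theta_j,\rho_j,\eps_j)$ are independent with common law $\p$, and the
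lattice is shifted by an independent vector $y$, uniform in $Y$. For $\eta>0$ the cells
and the rods are
\[
Y^j_\eta=\eta(j-y+Y),\qquad \D^j_\eta=\eta\big(j-y+B(\theta_j,\rho_j)\big),\qquad
j\in J_\eta:=\{j\in\Z^2:\ Y^j_\eta\subset\B\}.
\]
We write $\D_\eta$ for the union of the rods. The inverse permittivity is
\[
a_\eta=\eta^2/\eps_j\quad\text{in }\D^j_\eta\ \ (j\in J_\eta),\qquad
a_\eta=1\quad\text{in }\R^2\setminus\D_\eta .
\]

\para{Diffraction problem}
Fix $k_0>0$ and a solution $\uinc$ of $\Delta\uinc+k_0^2\uinc=0$ in $\R^2$. The
magnetic field $u_\eta\in H^1_\loc(\R^2)$ solves
\begin{equation}\label{Peta}
\Div(a_\eta\nabla u_\eta)+k_0^2u_\eta=0\quad\text{in }\R^2,\qquad
u_\eta-\uinc\ \text{outgoing},
\end{equation}
where $w$ is called outgoing if $\partial_{|x|}w-ik_0w=o(|x|^{-1/2})$ at infinity.

\para{Asymptotic issues}
The proof in \cite{BBM} first assumes an $L^2$ bound and identifies the stochastic
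two-scale limits of three sequences, using a Sobolev calculus on the probability space.
It then proves strong convergence by estimating, rod by rod, the residual of the
two-scale approximation. This involves second derivatives of the homogenized field and
a bound on the most resonant rod. The $L^2$ bound is finally obtained by contradiction.

We reverse the order. Let $v_\eta$ be equal to $u_\eta$ outside the rods and harmonic
inside. Then
\[
u_\eta=S_\eta v_\eta
\]
exactly, where $S_\eta$ is diagonal in the Dirichlet eigenbases of the rods. By
H\"older's inequality the operators $S_\eta$ are uniformly bounded from some $L^q$,
$q<\infty$, to $L^2$. On functions that are constant in each cell they act as a
multiplication. Hence Rellich's theorem for $v_\eta$ gives the strong asymptotics of
$u_\eta$ \emph{before anything is known about the limit equation}
(Lemma~\ref{l.key}). The resonances play no further role. What remains is a perforated
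domain problem for $v_\eta$ with a known source term. We need no two-scale limit, no
regularity of the homogenized field, no bound on the most resonant rod, and no estimate
of $\nabla u_\eta$ in the rods.

The separate ingredients are not new. Harmonic extension, the spectral bound in a disk,
the pairing of H\"older's inequality with the Sobolev embedding, and the argument by
contradiction all occur in \cite[Sections 6 and 7]{BBM}. Separating a Dirichlet part in
the inclusions is standard in high contrast spectral theory \cite{Zh,CEK}. The flux is
identified by Tartar's oscillating test functions \cite{MT} with approximate
correctors, as is classical for perforated domains \cite[Chapter 8]{JKO}. The later
work closest in method is that of Bonhomme, Duerinckx and Gloria \cite{BDG}. They use
oscillating test functions for the random double porosity model, which had been treated
by two-scale convergence in \cite{BMP,CCV}. Their geometry is far more general than
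ours, but their equation is coercive, so the inclusion problems stay away from their
spectrum. Pinaud \cite{Pi} studies formally the fluctuations around the limit in a
three-dimensional version of \eqref{Peta}.

\para{Outline}
The theorem is stated in Section~\ref{s.main}. Section~\ref{s.stoch} collects the
probabilistic facts, Section~\ref{s.red} eliminates the rods, and
Section~\ref{s.proof} completes the proof. The Appendix concerns only laws for which
$1/\eps$ is unbounded.

\section{The main homogenization result}\label{s.main}

\para{Notations}
We set $B_R=B(0,R)$ and $t^-=\max(-t,0)$, and we write $[x]$ for the componentwise
integer part. Let $\spec=\{\lambda_1<\lambda_2\le\cdots\}$ be the Dirichlet spectrum of
$-\Delta$ in $B_1$, let $(\varphi_n)$ be a real orthonormal basis of eigenfunctions,
and let $c_n=\int_{B_1}\varphi_n$. Thus $1=\sum c_n\varphi_n$ and $\sum c_n^2=\pi$.
Statements of \cite{BBM} are numbered as in its arXiv version.

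\para{Probability space}
Fix $\delta\in(0,\frac12)$. The law $\p$ is compactly supported in
\[
M=\big\{(\theta,\rho,\eps)\in Y\times[0,\tfrac12]\times\C:\
\dist(\theta,\partial Y)\ge\rho+\delta,\ \Im\eps\ge0\big\}.
\]
Throughout, except in Section~\ref{ss.counter}, the rods are dielectric in the
following weak sense (see Remark~\ref{r.diel}):
\begin{equation}\label{diel}
\eps\neq0\quad\p\text{-a.e.},\qquad \int_M(\Re\,\eps^{-1})^-\,d\p<\infty .
\end{equation}
Let $\Omega=M^{\Z^2}\times[0,1)^2$ and $\PP=\p^{\otimes\Z^2}\otimes dy$. We write
$\omega=((m_j)_j,y)$ with $m_j=(\theta_j,\rho_j,\eps_j)$. The plane acts on $\Omega$ by
\[
T_x\omega=\big((m_{j+[x+y]})_j,\ x+y-[x+y]\big).
\]
Set $\Sigma=\{\omega:|y-\theta_0|<\rho_0\}$ and $\Sigma^*=\Omega\setminus\Sigma$.

\para{Effective permittivity}
Let $L^2_{\rm sol}$ be the space of those $\sigma\in L^2(\Omega;\R^2)$ for which
$x\mapsto\sigma(T_x\omega)$ is almost surely divergence free. Let
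$V=\{\sigma\in L^2_{\rm sol}:\sigma=0\text{ on }\Sigma\}$. The formula
\begin{equation}\label{epsef}
\epsef\xi\cdot\xi=\inf\big\{\E|\sigma|^2:\ \sigma\in V,\ \E\sigma=\xi\big\},
\qquad\xi\in\R^2,
\end{equation}
defines a real symmetric positive definite matrix (Lemma~\ref{l.corr}).

\para{Effective permeability}
Put $z_j=k_0^2\eps_j\rho_j^2$ and, for $z\notin\spec$,
\[
W_z=\sum_n\frac{\lambda_n}{\lambda_n-z}\,c_n\varphi_n
=1+\sum_n\frac{z}{\lambda_n-z}\,c_n\varphi_n\quad\text{in }B_1 .
\]
Define $\Lambda(\omega)=W_{z_0}\big((y-\theta_0)/\rho_0\big)$ on $\Sigma$,
$\Lambda=1$ on $\Sigma^*$, and
\begin{equation}\label{muef}
\muef=\E\Lambda=1+\sum_nc_n^2\int_M\frac{k_0^2\eps\rho^4}{\lambda_n-k_0^2\eps\rho^2}\,d\p .
\end{equation}
Since $\Im\frac{z}{\lambda_n-z}=\frac{\lambda_n\Im z}{|\lambda_n-z|^2}$, we have
$\Im\muef\ge0$, with strict inequality as soon as $\p(\rho\,\Im\eps>0)>0$.

\para{Homogenization result}
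Let $(\bA,\bb)$ be equal to $((\epsef)^{-1},\muef)$ in $\B$ and to $(I_2,1)$ elsewhere.
The limit problem, for $u\in H^1_\loc(\R^2)$, is
\begin{equation}\label{P0}
\Div(\bA\nabla u)+k_0^2\,\bb\,u=0\quad\text{in }\R^2,\qquad u-\uinc\ \text{outgoing}.
\end{equation}

\begin{theorem}\label{main}
Assume that, for some $r>0$,
\begin{equation}\label{hyp}
\int_M\dist(k_0^2\eps\rho^2,\spec)^{-(2+r)}\,d\p<\infty .
\end{equation}
Then \eqref{P0} has a unique solution $u$. Set
$u_0(x,\omega)=u(x)\big(\Lambda(\omega)1_\B(x)+1_{\R^2\setminus\B}(x)\big)$. For almost
every $\omega$, problem \eqref{Peta} has a unique solution $u_\eta$ for all small
$\eta$, and as $\eta\to0$:
\begin{enumerate}
\item[i)] $u_\eta\wto\bb\,u$ weakly in $L^2_\loc(\R^2)$;
\item[ii)] $u_\eta\to u$ uniformly, with all derivatives, on compact subsets of
$\R^2\setminus\ov\B$;
\item[iii)] $\displaystyle\int_\B|u_\eta|^2\,dx\ \to\ \E\int_\B|u_0(x,\cdot)|^2\,dx
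=\E\big(|\Lambda|^2\big)\int_\B|u|^2\,dx$;
\item[iv)] $u_\eta(x)-u_0(x,T_{x/\eta}\omega)\to0$ strongly in $L^2_\loc(\R^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assertions i)--iii) are \cite[Theorem 2.3]{BBM}, and iv) is the refinement stated in
\cite[Remark 2.4]{BBM}. The additional hypothesis $\p(\Im\eps>0)>0$ made there is not
needed. In ii) the compact sets avoid $\partial\B$, as in
\cite[Proposition 6.1]{BBM}. The last member of iii) appears in \cite{BBM} with
$|\bb u|^2$ in place of $|u|^2$. The definition of $u_0$ shows that this is a misprint.
\end{remark}

\begin{remark}\label{r.diel}
Condition \eqref{diel} is not displayed in \cite{BBM}, but stronger conditions are used
there. The model takes $\rho\sqrt{\Re\eps}$ to be real, and the proof of
\cite[Proposition 5.4]{BBM} takes $a_\eta$ to be of order $\eta^2$ in the rods. For
nonzero $\eps$, each of the two conditions ``$\Re\eps\ge0$'' and ``$1/\eps$ is
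bounded'' implies \eqref{diel}. If \eqref{diel} is omitted, the theorem is false, even
with absorption (Proposition~\ref{p.counter}).
\end{remark}

\section{Stochastic framework}\label{s.stoch}

\para{Ergodicity}
The group $(T_x)$ preserves $\PP$ and is ergodic, being the suspension of a Bernoulli
shift. For a random variable $f$ write $f^\eta(x)=f(T_{x/\eta}\omega)$. Birkhoff's
theorem \cite[Theorem 7.2]{JKO} states that if $f\in L^s(\Omega)$ with $1\le s<\infty$,
then almost surely
\begin{equation}\label{ergo}
f^\eta\wto\E f\quad\text{weakly in }L^s_\loc(\R^2)\text{ as }\eta\to0 .
\end{equation}
For $x\in Y^j_\eta$, the triple of index $0$ in $T_{x/\eta}\omega$ is $m_j$, and
$T_{x/\eta}\omega\in\Sigma$ if and only if $x\in\D^j_\eta$.

\para{Smooth stationary functions}
Let $\G$ be the real linear span of the random variables $g$ below, and define
$\nabla^sg$ accordingly:
\[
g(\omega)=\int_{\R^2}\psi(x)f(T_{-x}\omega)\,dx,\qquad
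\nabla^sg(\omega)=\int_{\R^2}\nabla\psi(x)f(T_{-x}\omega)\,dx .
\]
Here $f$ is real, bounded and measurable, and $\psi\in C_c^\infty(\R^2;\R)$. Both $g$
and $\nabla^sg$ are bounded, $g^\eta$ is smooth, and
$\eta\nabla(g^\eta)=(\nabla^sg)^\eta$. By invariance of $\PP$,
\[
\E(\sigma\cdot\nabla^sg)=\E\Big(f\int_{\R^2}\sigma(T_x\omega)\cdot\nabla\psi(x)\,dx\Big),
\qquad\sigma\in L^2(\Omega;\R^2).
\]
Taking all $f$ and a countable dense family of $\psi$, we get
\begin{equation}\label{sol}
L^2_{\rm sol}=\{\nabla^sg:\ g\in\G\}^\perp .
\end{equation}
By mollification and truncation, $\G$ is dense in the domain of the stochastic
gradient. So \eqref{sol} is also the definition of $L^2_{\rm sol}$ adopted in
\cite{BBM}.

\begin{lemma}\label{l.corr}
Formula \eqref{epsef} defines a symmetric matrix $\epsef\ge I_2$. For $i=1,2$ there are
$\sigma^i\in V$ with $\E\sigma^i=e_i$, and $g^i_n\in\G$, such that
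\[
h^i_n:=1_{\Sigma^*}\big(\sigma^i-\epsef e_i-\nabla^sg^i_n\big)\to0
\quad\text{in }L^2(\Omega;\R^2)\text{ as }n\to\infty .
\]
\end{lemma}

\begin{proof}
The closed space $V$ contains $\delta^{-1}1_{\{y_2<\delta\}}e_1$ and
$\delta^{-1}1_{\{y_1<\delta\}}e_2$, whose means are $e_1$ and $e_2$. Hence
\eqref{epsef} has a unique minimizer, characterized by orthogonality to the elements of
$V$ of mean zero. It is linear in $\xi$, say $\xi_1\sigma^1+\xi_2\sigma^2$. Therefore
$\epsef_{il}=\E(\sigma^i\cdot\sigma^l)$, and $\epsef\ge I_2$ by Jensen's inequality.

If $\tau\in V$, then $\tau-\sum_l(\E\tau)_l\,\sigma^l$ has mean zero, whence
$\E(\sigma^i\cdot\tau)=\epsef e_i\cdot\E\tau$. Thus $\sigma^i-\epsef e_i$ is orthogonal
to $V$ in $L^2(\Sigma^*;\R^2)$. By \eqref{sol}, $V$ is the orthogonal complement of
$\{1_{\Sigma^*}\nabla^sg:g\in\G\}$ in that space, so $V^\perp$ is the closure of this
set.
\end{proof}

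\para{The size of the resonances}
Put $K=1+|z_0|/\dist(z_0,\spec)$, so that
\begin{equation}\label{K}
\Big|\frac{\lambda_n}{\lambda_n-z_0}\Big|\le K\quad\text{for all }n .
\end{equation}

\begin{lemma}\label{l.int}
Under \eqref{hyp}, both $K$ and $\Lambda$ belong to $L^{2+r}(\Omega)$.
\end{lemma}

\begin{proof}
For $K$ this is \eqref{hyp}, since $z_0$ is bounded. By \eqref{K}, the function
$W_{z_0}-1$ lies in $H^1_0(B_1)$ and has Dirichlet integral at most
$\pi|z_0|^2K^2/\lambda_1$. Sobolev's inequality gives
$\|W_{z_0}-1\|_{L^{2+r}(B_1)}\le CK$. Integrating first in $y$, we find
$\E|\Lambda-1|^{2+r}\le C\,\E K^{2+r}$.
\end{proof}

\para{Typical events}
From now on $\omega$ is fixed in a set of full measure on which the following holds.
For all $j$, $\eps_j\ne0$ and $z_j\notin\spec$. The fields $(\sigma^i)^\eta$ are
divergence free. The convergence \eqref{ergo} holds for $K$ and $\Lambda$ with $s=2+r$,
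for $|\Lambda|^2$ with $s=1+r/2$, for $\sigma^i$ with $s=2$, and with $s=1$ for all the
$|h^i_n|^2$ and for the two sequences used in Section~\ref{ss.small}.

\section{Reduction of the diffraction problem}\label{s.red}

Fix any $R$ with $\ov\B\subset B_R$. Unless another domain is indicated, integrals and
the norms $\|\cdot\|_s$ of $L^s$ refer to $B_R$.

\subsection{Variational formulation}
Let $\N:H^{1/2}(\partial B_R)\to H^{-1/2}(\partial B_R)$ map $f$ to the radial
derivative of the outgoing solution of the exterior Helmholtz equation with trace $f$.
Let $\langle\cdot,\cdot\rangle$ be the sesquilinear duality on $\partial B_R$. It is
classical \cite[Section 3]{MS} that $\N$ is bounded and that
\begin{equation}\label{DtN}
\Re\langle\N f,f\rangle\le0,\qquad\Im\langle\N f,f\rangle>0\qquad\text{for }f\ne0 .
\end{equation}
Set $\ell(\phi)=\langle\partial_n\uinc-\N\uinc,\phi\rangle$ and
$Q_\eta(v,\phi)=\int a_\eta\nabla v\cdot\nabla\ov\phi-\langle\N v,\phi\rangle$. For the
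incident wave $t\,\uinc$, $t\in\C$, problems \eqref{Peta} and \eqref{P0} are equivalent
to the following problems in $H^1(B_R)$:
\begin{align}
Q_\eta(u_\eta,\phi)&=k_0^2\int u_\eta\ov\phi+t\,\ell(\phi)
&&\forall\phi\in H^1(B_R),\label{Veta}\\
\int\bA\nabla u\cdot\nabla\ov\phi-\langle\N u,\phi\rangle
&=k_0^2\int\bb\,u\,\ov\phi+t\,\ell(\phi)&&\forall\phi\in H^1(B_R).\label{V0}
\end{align}

\begin{lemma}\label{l.unique}
Problem \eqref{V0} has a unique solution.
\end{lemma}

\begin{proof}
By \eqref{DtN} the problem is coercive up to a compact term, so it suffices to prove
uniqueness. Let $u$ solve \eqref{P0} with zero incident wave. Taking $\phi=u$ gives
\[
\Im\langle\N u,u\rangle+k_0^2\,\Im\muef\int_\B|u|^2=0 .
\]
Both terms are nonnegative, so both vanish, and $u=0$ outside $B_R$. If $\Im\muef>0$,
then also $u=0$ in $\B$. In this case $\Delta u+k_0^2u=0$ in $\R^2$, and $u=0$ by
analyticity.

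In the lossless case $\Im\muef=0$, we apply planar unique continuation \cite{Al} to
$\Re u$ and $\Im u$: if $A$ and $c$ are real, bounded and measurable, and $A$ is
uniformly elliptic, then an $H^1_\loc$ solution of $\Div(A\nabla w)+cw=0$ in $\R^2$
that vanishes on a nonempty open set is zero.
\end{proof}

\subsection{Harmonic extension}
For $\phi\in H^1(B_R)$, let $H_\eta\phi\in H^1(B_R)$ be harmonic in each rod and equal
to $\phi$ elsewhere. Let $\mathcal H_\eta$ be the range of the projection $H_\eta$.
Since $a_\eta$ is constant in each rod, $Q_\eta$ is block diagonal for the splitting
\begin{equation}\label{split}
H^1(B_R)=\mathcal H_\eta\oplus\bigoplus_{j\in J_\eta}H^1_0(\D^j_\eta).
\end{equation}
In particular $Q_\eta(H_\eta u_\eta,\phi)=Q_\eta(u_\eta,H_\eta\phi)$. So if $u_\eta$
solves \eqref{Veta}, then $v_\eta:=H_\eta u_\eta$ satisfies
\begin{equation}\label{red}
Q_\eta(v_\eta,\phi)=k_0^2\int u_\eta\,\ov{H_\eta\phi}+t\,\ell(\phi)
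\qquad\forall\phi\in H^1(B_R).
\end{equation}

\begin{lemma}\label{l.coer}
There is $c_\delta>0$, depending only on $\delta$, with the following property. If
\begin{equation}\label{lower}
\Re a_\eta\ge-1/(2c_\delta),
\end{equation}
then
\begin{equation}\label{coer}
\|\nabla v\|_2^2\le2(1+c_\delta)\,\Re Q_\eta(v,v)\qquad\forall v\in\mathcal H_\eta,
\end{equation}
and the Fredholm alternative holds for \eqref{Veta}.
\end{lemma}

\begin{proof}
Let $v\in H^1(B_{1+2\delta})$ be harmonic in $B_1$. Subtract from $v$ its mean on the
annulus $B_{1+2\delta}\setminus\ov B_1$, and apply a Sobolev extension operator of this
annulus. Dirichlet's principle and the Poincar\'e--Wirtinger inequality give
\[
\int_{B_1}|\nabla v|^2\le c_\delta\int_{B_{1+2\delta}\setminus B_1}|\nabla v|^2 .
\]
This inequality is scale invariant. Each rod, dilated by $1+2\delta$ about its center,
stays in its cell. Hence
$\int_{\D_\eta}|\nabla v|^2\le c_\delta\int_{B_R\setminus\D_\eta}|\nabla v|^2$ for
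$v\in\mathcal H_\eta$. With \eqref{DtN} and \eqref{lower} we get
$\Re Q_\eta(v,v)\ge\frac12\int_{B_R\setminus\D_\eta}|\nabla v|^2$, and \eqref{coer}
follows.

Now add to $Q_\eta$ the compact form $\int H_\eta v\,\ov{H_\eta\phi}$. The sum is
coercive on the first block of \eqref{split}, and is a nonzero multiple of the
Dirichlet form on each of the others. It is therefore invertible, and \eqref{Veta} is a
compact perturbation of it.
\end{proof}

The smallness of $a_\eta$ in the rods is used only through the next statement.

\begin{lemma}\label{l.small}
Inequality \eqref{lower} holds for all small $\eta$. If, along a sequence $\eta\to0$,
the $u_\eta$ solve \eqref{Veta} (with any values of $t$) and
$\|u_\eta\|_2+\|\nabla v_\eta\|_2$ is bounded, then
$\int_{\D_\eta}|a_\eta\nabla v_\eta|\to0$.
\end{lemma}

Both assertions are obvious when $1/\eps$ is bounded, since then $|a_\eta|\le C\eta^2$
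in $\D_\eta$. The general case of \eqref{diel} is checked in Section~\ref{ss.small}.

\subsection{The field inside the rods}
Transplant the basis $(\varphi_n)$ to each rod by translation and dilation. Define
$S_\eta$ on $L^2(B_R)$ as follows. Outside the rods, $S_\eta f=f$. In $\D^j_\eta$, the
operator $S_\eta$ multiplies the $n$-th coefficient of $f$ by
$\lambda_n/(\lambda_n-z_j)$.

If $u_\eta$ solves \eqref{Veta}, then $u_\eta-v_\eta\in H^1_0(\D^j_\eta)$ and
$-(\eta\rho_j)^2\Delta(u_\eta-v_\eta)=z_ju_\eta$ in $\D^j_\eta$. In terms of
coefficients this reads $\lambda_n(\hat u_n-\hat v_n)=z_j\hat u_n$. Therefore
\begin{equation}\label{exact}
u_\eta=S_\eta v_\eta .
\end{equation}
Set $\Lambda_\eta=1_\B\,\Lambda^\eta+1_{\R^2\setminus\B}$, and define $q<\infty$ by
$\frac1q+\frac1{2+r}=\frac12$.

\begin{lemma}\label{l.key}
If $f_\eta\to f$ in $L^q(B_R)$ along a sequence $\eta\to0$, then
\[
\|S_\eta f_\eta-\Lambda_\eta f\|_2\to0,\qquad
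S_\eta f_\eta\wto\bb f\ \text{ in }L^2(B_R),\qquad
\int_\B|S_\eta f_\eta|^2\to\E\big(|\Lambda|^2\big)\int_\B|f|^2 .
\]
\end{lemma}

\begin{proof}
The function $K^\eta\ge1$ is constant in each rod. So \eqref{K} and Parseval's identity
give $\|S_\eta w\|_2\le\|K^\eta w\|_2$ for every $w\in L^2(B_R)$.

Let $\tilde f_\eta$ be equal to the mean of $f$ over $Y^j_\eta$ on each cell
$Y^j_\eta$, $j\in J_\eta$, to $0$ on the rest of $\B$, and to $f$ outside $\B$. Then
$\tilde f_\eta\to f$ in $L^q$. Indeed, on $L^q(\B)$ the maps $f\mapsto\tilde f_\eta$
are contractions, and the convergence is clear for $f\in C_c(\B)$. By the definition of
$\Lambda$ we have $S_\eta\tilde f_\eta=\Lambda_\eta\tilde f_\eta$. H\"older's
inequality now gives
\[
\|S_\eta f_\eta-\Lambda_\eta f\|_2
\le\|K^\eta\|_{2+r}\,\|f_\eta-\tilde f_\eta\|_q
+\|\Lambda_\eta\|_{2+r}\,\|\tilde f_\eta-f\|_q .
\]
The right-hand side tends to $0$, because the $L^{2+r}$ norms are bounded by
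\eqref{ergo}. The other two assertions follow, since $f\in L^q$,
$\Lambda_\eta\wto\bb$ in $L^{2+r}(B_R)$, and $|\Lambda_\eta|^2\wto\E(|\Lambda|^2)$ in
$L^{1+r/2}(\B)$.
\end{proof}

\section{Proof of the main homogenization result}\label{s.proof}

Let $u$ be the solution of \eqref{P0} given by Lemma~\ref{l.unique}. We first pass to
the limit assuming that $v_\eta$ converges weakly in $H^1(B_R)$, and then show that
$v_\eta$ is bounded in this space.

\subsection{Derivation of the homogenized problem}

\begin{proposition}\label{p.limit}
Along a sequence $\eta\to0$, let $u_\eta$ solve \eqref{Veta} with $t=t_\eta$. If
$t_\eta\to t_0$ and $v_\eta=H_\eta u_\eta\wto v$ in $H^1(B_R)$, then $v=t_0u$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit equation.}
By Rellich's theorem, $v_\eta\to v$ in $L^q(B_R)$. By \eqref{exact} and
Lemma~\ref{l.key}, $u_\eta\wto\bb v$ in $L^2(B_R)$. Passing to a subsequence, we may
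assume that $\chi_\eta:=1_{B_R\setminus\D_\eta}\nabla v_\eta\wto\chi$ in $L^2$.

Let $(\phi_\eta)$ be real and bounded in $C^1(\ov B_R)$. The maximum principle gives
$|H_\eta\phi_\eta-\phi_\eta|\le\eta\|\nabla\phi_\eta\|_\infty$. Hence \eqref{red} and
Lemma~\ref{l.small} yield
\begin{equation}\label{asym}
\int\chi_\eta\cdot\nabla\phi_\eta-\langle\N v_\eta,\phi_\eta\rangle
=k_0^2\int u_\eta\phi_\eta+t_\eta\,\ell(\phi_\eta)+o(1).
\end{equation}
For a fixed $\phi_\eta=\phi$ we obtain in the limit
\[
\int\chi\cdot\nabla\phi-\langle\N v,\phi\rangle=k_0^2\int\bb\,v\,\phi+t_0\,\ell(\phi).
\]
By density and Lemma~\ref{l.unique}, it remains to show that $\chi=\bA\nabla v$. This
is clear outside $\B$, where $\chi_\eta=\nabla v_\eta$.

\emph{Step 2: the flux in $\B$.}
Let $\psi\in C^\infty_c(\B;\R)$. For small $\eta$ we have
$(1_\Sigma)^\eta=1_{\D_\eta}$ on the support of $\psi$. There the divergence free field
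$(\sigma^i)^\eta$ vanishes in the rods, so
\[
\int\psi\,\chi_\eta\cdot(\sigma^i)^\eta=\int\psi\,\nabla v_\eta\cdot(\sigma^i)^\eta
=-\int v_\eta\,\nabla\psi\cdot(\sigma^i)^\eta\ \to\ -\int v\,\partial_i\psi
=\int\psi\,\partial_iv .
\]
For $g\in\G$, the choice $\phi_\eta=\eta\,\psi\,g^\eta$ in \eqref{asym} gives
$\int\psi\,\chi_\eta\cdot(\nabla^sg)^\eta\to0$. We take $g=g^i_n$ and combine the two
limits. By the Cauchy--Schwarz inequality and \eqref{ergo},
\[
\Big|\int\psi\,(\partial_iv-\epsef e_i\cdot\chi)\Big|
=\lim_{\eta\to0}\Big|\int\psi\,\chi_\eta\cdot(h^i_n)^\eta\Big|
\le C\,\big(\E|h^i_n|^2\big)^{1/2},
\]
with $C$ independent of $n$. Letting $n\to\infty$ and using Lemma~\ref{l.corr}, we get
$\nabla v=\epsef\chi$ in $\B$.
\end{proof}

\subsection{The a priori bound and conclusion}

\begin{proposition}\label{p.bound}
There are $\eta_0,C>0$ such that, for $\eta<\eta_0$ and $t\in\C$, every solution of
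\eqref{Veta} satisfies $\|v_\eta\|_{H^1(B_R)}\le C|t|$.
\end{proposition}

\begin{proof}
Otherwise, after normalization, there are solutions along a sequence $\eta\to0$ with
$\|v_\eta\|_{H^1(B_R)}=1$ and $t_\eta\to0$. We may assume that $v_\eta$ converges
weakly, and by Proposition~\ref{p.limit} the limit is $0$. So $v_\eta\to0$ in $L^q$,
and $u_\eta=S_\eta v_\eta\to0$ in $L^2$ by Lemma~\ref{l.key}. Taking $\phi=v_\eta$ in
\eqref{red} gives $Q_\eta(v_\eta,v_\eta)\to0$. By \eqref{coer}, $v_\eta\to0$ in
$H^1(B_R)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For small $\eta$, Proposition~\ref{p.bound} with $t=0$ and \eqref{exact} give
uniqueness for \eqref{Veta}. Existence follows from Lemma~\ref{l.coer}. For $t=1$,
Propositions~\ref{p.bound} and~\ref{p.limit} show that $v_\eta\wto u$ in $H^1(B_R)$,
hence $v_\eta\to u$ in $L^q(B_R)$. Recall that $u_\eta=S_\eta v_\eta$, that
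$\Lambda_\eta(x)u(x)=u_0(x,T_{x/\eta}\omega)$, and that $R$ is arbitrary. The three
conclusions of Lemma~\ref{l.key} are then iv), i) and iii). Finally, in
$\R^2\setminus\ov\B$ the difference $u_\eta-u$ solves the Helmholtz equation and tends
to $0$ in $L^2_\loc$ by iv). Interior elliptic estimates give ii).
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{l.small} when $1/\eps$ is unbounded}\label{ss.small}
Let $Z=(\Re\,\eps_0^{-1})^-$, which is integrable by \eqref{diel}. We use \eqref{ergo}
for $Z1_{\{Z>n\}}$ and $1_{\{|\eps_0|<1/n\}}$, $n\ge1$. Since $Z^\eta$ is constant on
each cell and a cell has area $\eta^2$,
\[
\sup(\Re a_\eta)^-\le n\eta^2+\int_\B(Z1_{\{Z>n\}})^\eta\ \to\ |\B|\,\E(Z1_{\{Z>n\}}).
\]
The limit is arbitrarily small for large $n$. This proves the first assertion.

For the second, fix a rod $\D^j_\eta$. Subtract from $v_\eta$ its mean on the rod,
extend the result to the disk dilated by $1+2\delta$, and cut it off. By scaling, this
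produces $\phi\in H^1_0(Y^j_\eta)$ with
\[
\nabla\phi=\nabla v_\eta\ \text{ in }\D^j_\eta,\qquad
\|\nabla\phi\|_2\le C\|\nabla v_\eta\|_{L^2(\D^j_\eta)},\qquad
\|\phi\|_2\le\eta\|\nabla\phi\|_2,
\]
where $C$ depends only on $\delta$. As $H_\eta\phi=\phi$, equation \eqref{red} gives
\[
\|a_\eta\nabla v_\eta\|_{L^2(\D^j_\eta)}
\le C\big(\|\nabla v_\eta\|_{L^2(Y^j_\eta)}+k_0^2\eta\,\|u_\eta\|_{L^2(Y^j_\eta)}\big).
\]
Summing the squares, we see that $a_\eta\nabla v_\eta$ is bounded in $L^2(\D_\eta)$. On
the rods with $|\eps_j|\ge1/n$ we have $|a_\eta|\le n\eta^2$. On the others we use the
Cauchy--Schwarz inequality and \eqref{ergo}. Thus
\[
\limsup_{\eta\to0}\int_{\D_\eta}|a_\eta\nabla v_\eta|\le C\,\p(|\eps|<1/n)^{1/2},
\]
which tends to $0$ as $n\to\infty$. \qed

\subsection{Condition \eqref{diel} cannot be omitted}\label{ss.counter}
This subsection is not used in the proof of Theorem~\ref{main}. The obstruction is the
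plasmonic resonance of a single rod in which $a_\eta$ is close to $-1$.

\begin{proposition}\label{p.counter}
Let $\uinc\not\equiv0$. There is a compactly supported law $\p$ on $M$ that satisfies
\eqref{hyp}, $\p(\rho\,\Im\eps>0)>0$ and $\int|\eps|^{-\gamma}d\p<\infty$ for all
$\gamma\in(0,1)$, and for which assertion i) of Theorem~\ref{main} fails with positive
probability.
\end{proposition}

\begin{proof}
\emph{Step 1: a tuned rod.}
Let $\mathrm I_1$ be the modified Bessel function of order one, and $\mathrm Y_1$ the
Bessel function of the second kind of order one. Consider the equation
\[
\alpha\,\frac{\tau\,\mathrm I_1'(\tau)}{\mathrm I_1(\tau)}
=\frac{k_0s\,\mathrm Y_1'(k_0s)}{\mathrm Y_1(k_0s)},\qquad \tau=k_0s|\alpha|^{-1/2}.
\]
As $s\to0$ its two sides tend to $\alpha$ and $-1$. So for small $s$ it has a root
$\alpha(s)\in[-2,-\frac12]$. Around a rod $B(x_0,s)$ with coefficient $\alpha(s)$, the
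transmission conditions force the angular Fourier modes $\pm1$ of any solution to be
multiples of $\mathrm Y_1(k_0|x-x_0|)$.

\emph{Step 2: blow-up in a fixed background.}
Fix $\eta$ and a configuration that satisfies \eqref{lower} and has an empty cell $Y'$.
Its diffraction problem is well posed. Indeed, by Lemma~\ref{l.coer} it suffices to
consider a solution with zero data. It vanishes outside $B_R$ by \eqref{DtN}, since
$\Im a_\eta\le0$. It then vanishes outside the rods by analyticity. So in each cell it
solves the constant coefficient equation of the rod, and it vanishes there too.

Let $U$ be the solution with incident wave $\uinc$. Outside the rods $U$ is analytic.
It is not constant there, for it would then be zero, and $\uinc$ would be outgoing and
hence zero. Thus $\nabla U(x_0)\ne0$ for almost every $x_0\in Y'$. At such a point add
the rod of Step~1. We claim that any solutions $u_s$ of the resulting problems satisfy
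$\|u_s\|_{L^2(Y')}\to\infty$ as $s\to0$.

If not, then along a sequence $u_s\wto w$ in $L^2(Y')$, and the convergence is locally
smooth away from $x_0$. The distribution $(\Delta+k_0^2)w$ lies in $H^{-2}$ and is
supported at $x_0$, so it is a multiple of the Dirac mass. For small $d>0$, the
multiple equals $\int_{\partial B(x_0,d)}\partial_nw+k_0^2\int_{B(x_0,d)}w$. This is
zero, because the same expression vanishes for $u_s$. So $w$ is smooth in $Y'$. Since
$\mathrm Y_1(k_0|x|)$ is not square integrable near $0$, Step~1 and the $L^2$ bound
force the modes $\pm1$ of $w$ to vanish. Hence $\nabla w(x_0)=0$.

Now take $\zeta\in C^\infty_c(Y')$ equal to $1$ near $x_0$. The function
$(1-\zeta)u_s+\zeta w$ solves the background problem with the source
$[\Delta,\zeta](w-u_s)$, which tends to $0$ in $L^2$. It therefore tends to $U$. So
$w=U$ near $x_0$, which contradicts $\nabla U(x_0)\neq0$.

\emph{Step 3: the law.}
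Let $\eta_n=L^{-n}$, where $L\ge2$ and $L^2\ge4c_\delta$. For $n\ge1$, a rod is of type
$n$ with probability $\eta_n^2$. Its center is then uniform in a fixed small disk about
$(\frac12,\frac12)$, its radius is a small number $\varrho_n>0$ to be chosen, and
$\eps=\eta_n^2/\alpha(\eta_n\varrho_n)$. With the remaining probability it is of type
$0$, a fixed admissible disk with $\eps=i$. Since $\Re\eps\le0$, condition \eqref{hyp}
holds. The moments of $1/|\eps|$ of order $\gamma<1$ are finite because
$\sum\eta_n^{2-2\gamma}<\infty$.

Let $E_n$ be the event that exactly one rod indexed by $J_{\eta_n}$ is of type $n$ and
all the others are of lower type. As $\eta^2\,\#J_\eta\to|\B|$,
\[
\PP(E_n)\to c:=|\B|\exp\big(-|\B|/(1-L^{-2})\big)>0 .
\]
On $E_n$, at the scale $\eta=\eta_n$, the rod of type $n$ is tuned as in Step~1. The
other rods satisfy \eqref{lower} and depend only on $\varrho_1,\dots,\varrho_{n-1}$. By
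Step~2 we can choose the $\varrho_n$ successively so small that, with probability at
least $\PP(E_n)/2$, no solution of \eqref{Peta} at $\eta=\eta_n$ has $L^2(\B)$ norm at
most $n$. By Fatou's lemma this happens for infinitely many $n$ with probability at
least $c/2$. On that event $(u_{\eta_n})$ cannot converge weakly in $L^2(\B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Strong unique continuation for general elliptic equations
in 2D, \emph{J. Math. Anal. Appl.} 386 (2012), 669--676.

\bibitem{BDG} E. Bonhomme, M. Duerinckx and A. Gloria, Homogenization of the stochastic
double-porosity model, arXiv:2502.02847.

\bibitem{BBM} G. Bouchitt\'e, C. Bourel and L. Manca, Resonant effects in random
dielectric structures, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 217--246;
arXiv:1305.7129.

\bibitem{BF} G. Bouchitt\'e and D. Felbacq, Homogenization near resonances and
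artificial magnetism from dielectrics, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004),
377--382.

\bibitem{BMP} A. Bourgeat, A. Mikeli\'c and A. Piatnitski, On the double porosity model
of a single phase flow in random media, \emph{Asymptot. Anal.} 34 (2003), 311--332.

\bibitem{CCV} M. Cherdantsev, K. Cherednichenko and I. Vel\v{c}i\'c, Stochastic
homogenisation of high-contrast media, \emph{Appl. Anal.} 98 (2019), 91--117;
arXiv:1712.00333.

\bibitem{CEK} K. Cherednichenko, Yu. Ershova and A. Kiselev, Effective behaviour of
critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive
properties. I, \emph{Comm. Math. Phys.} 375 (2020), 1833--1884.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of
Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{MS} J. M. Melenk and S. Sauter, Convergence analysis for finite element
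discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary
conditions, \emph{Math. Comp.} 79 (2010), 1871--1914.

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the
Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{OP} S. O'Brien and J. B. Pendry, Photonic band-gap effects and magnetic
activity in dielectric composites, \emph{J. Phys.: Condens. Matter} 14 (2002),
4035--4044.

\bibitem{Pi} O. Pinaud, Scaling limit of fluctuations for high contrast stochastic
homogenization of the Helmholtz equation: second order moments, arXiv:2403.15359.

\bibitem{Zh} V. V. Zhikov, On an extension of the method of two-scale convergence and
its applications, \emph{Sb. Math.} 191 (2000), 973--1014.

\end{thebibliography}
\end{document}
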